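# Quantum advantage in simulating a particle in one-dimensional potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle in a one-dimensional potential is a standard test for quantum simulators, but the instances demonstrated so far are easy for a classical computer. We construct static potentials, made of a square well and polynomially many rectangular barriers of equal height, whose dynamics is easy for a quantum computer and hard for a classical one. The barriers evaluate any prescribed Boolean circuit of logarithmic depth on the quantum numbers of exponentially many levels. A particle released from rest then carries out Fourier sampling of that circuit. We treat three cases: (i) sampling the position of the particle, even with 99% total variation error, is at least as hard as factoring integers, (ii) the position reproduces the output of commuting quantum circuits, and (iii) the return probability is #P-hard to compute. In each case a quantum simulator needs only two Fourier transforms and one diagonal operator. The barrier height and the evolution time are exponentially large, but have polynomially many digits.

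## I. INTRODUCTION

Quantum computers were proposed as a way around the cost of simulating quantum mechanics classically [1]. The most familiar evidence for their power is Shor's factoring algorithm [2]. Among simulation algorithms, one of the simplest stores the wave function of a single particle in a register and alternates between the position and momentum bases [3]. Shankar, Hegde, and Mahesh implemented it by NMR on 16 grid points, for a free particle, a well, and a barrier [4]. A larger register holds exponentially many grid points. This alone does not establish an advantage, because the potential and the initial state have short descriptions, which a classical algorithm might exploit.

Several groups have studied the two sides of this question. Childs and co-workers have simulated real-space dynamics at a cost nearly linear in time [5]. Exponentially long evolutions have been implemented for the harmonic oscillator and other exactly solvable potentials [6], and by Atia and Aharonov for a Hamiltonian built from modular multiplication [7]. Zheng and co-workers have proved that Schrödinger dynamics is BQP-hard when the number of coordinates grows with the input [8]. Sakamoto and Fujii have shown that general local lattice systems become hard at exponentially long times. For a single particle at short times they gave a classical algorithm, and pointed to interactions as the source of exponential speedups [9]. Brenner and co-workers have reduced factoring to a sequence of gates on three oscillators and a qubit, and have studied universal computation with few oscillators at exponential energy [10]. Schleich and co-workers have related factoring to revivals in a box and to logarithmic spectra [11]. Danner and Tyc have designed potentials from an explicit list of levels [12]. To our knowledge, no polynomial-time reduction from factoring to one spinless particle in a static one-dimensional potential has been given.

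In this article we give such a reduction, together with an efficient quantum simulation of the resulting potentials. As in Ref. [4], the potential takes only two values, the particle starts from rest in one grid cell, and its position is measured. No interaction, driving, or internal state is used. The idea is that the levels of a square well have equally spaced wave numbers. At these wave numbers a row of barriers can do arithmetic on the level number, and the result appears as a small energy shift. All our results are analytical.

In section II we construct the potentials and bound the error. In section III we give the quantum simulation and discuss the three cases. We conclude in section IV.

## II. THEORY

We set $\hbar=1$ and the mass to $1/2$, so that

$$\mathcal H=-\frac{d^2}{dx^2}+V(x). \tag{1}$$

A *barrier potential* has hard walls at $x=-\Lambda$ and $x=1$. It equals $V_0>0$ on finitely many intervals and vanishes elsewhere. The height and all end points are rational. The last barrier will end at a small $a>0$, so that $(a,1)$ is a square well.

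The modes of the ideal well $(0,1)$ are $\phi_n=\sqrt2\sin kx$ with $k=n\pi$, extended by zero. Those with odd $n$ are symmetric about the centre. Each odd $n\geq1$ equals $|4m+1|$ for exactly one integer $m$. Given $Q\geq2$ and a function $f:\{0,\dots,Q-1\}\to\{0,1\}$, we define

$$F_n=f(m\bmod Q),\qquad \hat G\phi_n=(-1)^{F_n}\phi_n\quad(n\text{ odd}). \tag{2}$$

We discretize the well into cells of width $\Delta=1/(2Q)$. For $|j|<Q$, let $|j\rangle$ be the normalized wave function that is constant on the cell centred at $1/2+j\Delta$ and zero elsewhere.

**Theorem.** *Let $f$ be computed from the binary digits of its argument by a circuit of two-input NAND gates of depth $d$. Let $0<\epsilon<1$ and $\sigma=2^d+\log Q+\log(1/\epsilon)$. In classical time polynomial in $\sigma$ one can construct a barrier potential and an integer $J$ such that, at $T=2J/\pi$,*

$$\|e^{-i\mathcal HT}\psi-\hat G\psi\|\leq\epsilon \tag{3}$$

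*for every normalized symmetric superposition $\psi$ of the cells. In particular, the number of barriers and the bit lengths of all parameters are polynomial in $\sigma$.*

The rest of this section proves the theorem. We write poly for a quantity bounded by a fixed polynomial in $\sigma$, and $O(\cdot)$ hides absolute constants. Estimates involving $k=n\pi$ hold for all odd

$$n\leq N=\lceil64Q^2/\epsilon^2\rceil .$$

*Transfer matrices.* At energy $k^2$, the vector $(\psi,\psi')^{\mathsf T}$ is carried across a gap of length $\ell$ by $P(\ell)$, and across a delta potential of strength $g$ by $D(g)$. We also need an auxiliary matrix $U(u)$:

$$P(\ell)=\begin{pmatrix}\cos k\ell&k^{-1}\sin k\ell\\-k\sin k\ell&\cos k\ell\end{pmatrix},\quad D(g)=\begin{pmatrix}1&0\\g&1\end{pmatrix},\quad U(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}. \tag{4}$$

We have $\|P(\ell)\|\leq k$. Since $n$ is odd, $P(1)=-I$ and $P(\ell+2)=P(\ell)$. Hence a negative length can be replaced by a nonnegative one, for all modes at once.

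A *word* is a product of the matrices (4), called letters, with rational parameters of either sign that do not depend on $n$. The inverse of a word is again a word. A word is *short* if its number of letters and the bit lengths of its parameters are poly.

If $\|A_i\|\leq K$ and $\|A_i'-A_i\|\leq\delta\leq1$, replacing one factor at a time gives

$$\|A_1'\cdots A_L'-A_1\cdots A_L\|\leq L(K+1)^L\delta. \tag{5}$$

For the letters of a short word, the prefactor is at most $2^{\rm poly}$.

*Addition and squaring.* Evaluating circuits by products of small matrices goes back to Barrington and to Ben-Or and Cleve [13]. We use a variant of the approximate $2\times2$ construction of Bringmann, Ikenmeyer, and Zuiddam [14], which rests on addition and squaring. Addition is exact, since $U(u)U(v)=U(u+v)$.

For squaring, let $A$ have determinant one and second column $(y,z)^{\mathsf T}$. The first row of $A^{-1}$ is $(z,-y)$, so

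$$AD(g)A^{-1}=I+g\begin{pmatrix}yz&-y^2\\z^2&-yz\end{pmatrix}. \tag{6}$$

Fix a large integer $\lambda$, and define the words

$$R_\lambda=U(\lambda)D(-1/\lambda)U(\lambda)=\begin{pmatrix}0&\lambda\\-1/\lambda&0\end{pmatrix},\qquad R=R_1,\qquad S=R_\lambda R_{-1}=\mathrm{diag}(\lambda,1/\lambda).$$

The second column of $SA$ is $(\lambda y,z/\lambda)^{\mathsf T}$. Eq. (6) therefore gives

$$\mathrm{Sq}_c(A):=(SA)\,D(-c/\lambda^2)\,(SA)^{-1}=U(cy^2)+O\!\left(|c|\,\frac{y^2+z^2}{\lambda^2}\right). \tag{7}$$

*Reading the level number.* The second column of $P(\ell/2)R$ is $(\cos\frac{k\ell}2,\,-k\sin\frac{k\ell}2)^{\mathsf T}$. For $|c|\leq1$, Eq. (7) yields

$$U(-c)\,\mathrm{Sq}_{2c}\big(P(\ell/2)R\big)=U(c\cos k\ell)+O(k^2/\lambda^2). \tag{8}$$

Let $X_{p,r}$ be 1 if $m\equiv r\pmod p$, and 0 otherwise. Then

$$X_{p,r}=\frac1{2p}\sum_{l=0}^{4p-1}\cos\frac{\pi l(4r+1)}{2p}\,\cos\frac{kl}{2p}. \tag{9}$$

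Indeed, $k=\pm(4m+1)\pi$, so each summand equals

$$\tfrac12\cos\frac{2\pi l(m-r)}{p}+\tfrac12\cos\frac{2\pi l(2m+2r+1)}{2p}.$$

The first term sums to $2pX_{p,r}$. The second sums to zero, because $2p$ does not divide an odd number.

We round the coefficients of $\cos(kl/2p)$ in Eq. (9) to rationals within $\lambda^{-2}$, and multiply the corresponding words (8). By Eq. (5), this gives a word of $O(p)$ letters that approximates $U(X_{p,r})$ with error $2^{O(p)}N^2/\lambda^2$.

These residues determine $F_n$. Let $p$ range over the first $\nu=\lceil\log_2(2QN)\rceil$ primes, all of which are $O(\nu^2)$, and let $\Pi$ be their product. Then $0\leq m+QN<\Pi$. By the Chinese remainder theorem,

$$m+QN=\Big(\sum_{p}\sum_{r=0}^{p-1}X_{p,r}C_{p,r}\Big)\bmod\Pi, \tag{10}$$

where $C_{p,r}\in[0,\Pi)$ is congruent to $r+QN$ modulo $p$, and to zero modulo the other primes.

We now use the following known fact [15]. Iterated addition, iterated multiplication, and division with remainder of binary integers have bounded fan-in circuits whose depth is logarithmic in the input length, and these circuits can be constructed in polynomial time. Evaluating Eq. (10), reducing modulo $Q$, and applying $f$ thus computes $F_n$ from the $X_{p,r}$ by a NAND circuit of depth $d'=d+O(\log\nu)$. Note that $2^{d'}$ is poly.

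*Evaluating the circuit.* For $u,v\in\{0,1\}$,

$$\mathrm{NAND}(u,v)=\tfrac98-\tfrac12\big(u+v-\tfrac12\big)^2.$$

Suppose that the words $A$ and $A'$ approximate $U(u)$ and $U(v)$ with error $e\leq1$. The second column of $AA'U(-\frac12)$ is then $(u+v-\frac12,\,1)^{\mathsf T}+O(e)$. Hence

$$U(\tfrac98)\,\mathrm{Sq}_{-1/2}\big(AA'U(-\tfrac12)\big)=U\big(\mathrm{NAND}(u,v)\big)+O(e+\lambda^{-2}). \tag{11}$$

Constant inputs are represented exactly by $U(0)$ and $U(1)$. Each level of the circuit changes the maximum word length from $L$ to at most $4L+O(1)$, and the error from $e$ to $O(e+\lambda^{-2})$. After $d'$ levels the length is poly and the error is at most $2^{\rm poly}/\lambda^2$.

Let $\delta\leq c_0\epsilon/N^3$ be the largest such power of $1/2$, where $c_0$ is a sufficiently small absolute constant. We can choose $\lambda\leq2^{\rm poly}$ so that all intermediate errors stay below one and the final error is at most $\delta/N$. This gives a short word $A_f=U(F_n)+O(\delta/N)$.

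Now put $W=R\,P(\frac12)\,R\,A_f$. Its four factors, taken from the right, act as

$$\binom01\mapsto\binom{F_n}{1}\mapsto\binom{1}{-F_n}\mapsto\pm\binom{-F_n/k}{-k}\mapsto\pm\binom{-k}{F_n/k},$$

apart from the error in $A_f$. Thus

$$W\binom01=\pm\binom{-k}{F_n/k}+O(\delta). \tag{12}$$

*Passing to rectangular barriers.* We turn $W$ into a potential by three substitutions. In the first two, $h$ is a rational number with $0<h\leq(\pi N)^{-2}$.

First we remove the letters $U(u)$. For $A=D(-1/h)P(h)$ we have $y=h(1+O(k^2h^2))$ and $z=O(k^2h^2)$. Eq. (6) gives

$$D(-1/h)P(h)D(-u/h^2)P(-h)D(1/h)=U(u)+O(|u|k^2h). \tag{13}$$

This is similar to the three-delta construction of Cheon and Shigehara [16].

Next we remove negative strengths. Conjugation by $\mathrm{diag}(1,h)$ turns $P(-h)D(1/h)$ into $U(-1)D(1)+O(k^2h^2)$. The matrix $U(-1)D(1)$ has trace one and determinant one, so its cube is $-I$. Undoing the conjugation enlarges the error by at most $1/h$, so that $P(1)[P(-h)D(1/h)]^3=I+O(k^2h)$. Multiplying by $D(-g)$, with $0<g<1/h$, we find

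$$P(1)\,[P(-h)D(1/h)]^2\,P(-h)\,D(1/h-g)=D(-g)+O\big((1+g)k^2h\big). \tag{14}$$

All strengths on the left are positive.

Each of these substitutions replaces a letter by a bounded number of letters. By Eq. (5), a suitable $h=2^{-\rm poly}$, chosen afresh for each substitution, changes the product by at most $\delta$. We drop the letters $D(0)$ and reduce all lengths modulo 2. The result is a short word $W_+$ that satisfies Eq. (12) and contains only positive strengths and lengths in $[0,2)$.

We now append one strong delta potential to form $D(\gamma)W_+$, where $\gamma$ is a large integer fixed below. The third substitution replaces every $D(g)$ by a barrier of height $V_0$ and width $w=g/V_0$. For $V_0\geq\max(g^2,2k^2)$ and $\beta=\sqrt{V_0-k^2}$, its transfer matrix is

$$\begin{pmatrix}\cosh\beta w&\beta^{-1}\sinh\beta w\\\beta\sinh\beta w&\cosh\beta w\end{pmatrix}=D(g)+O\!\left(\frac{(1+g)^3k^2}{V_0}\right). \tag{15}$$

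The integer $V_0$ is chosen last. We take it so large that each error in Eq. (15) is below one and the whole product changes by at most $\delta/\gamma$.

Read from right to left, the word lists the gaps and barriers from left to right. We place them so that the last barrier ends at $a=1/\gamma$, and put the wall $x=-\Lambda$ at their left end. This defines $V(x)$.

Let $v$ solve $-v''+Vv=k^2v$ on $[-\Lambda,a]$, with $v(-\Lambda)=0$ and $v'(-\Lambda)=1$. Write $(v_1,v_2)^{\mathsf T}$ for the second column of $W_+$. Then $v(a)=v_1+e_1$ and $v'(a)=v_2+\gamma v_1+e_2$, with $|e_i|\leq\delta/\gamma$. By Eq. (12), $|v(a)|\geq2$ and

$$\eta:=\frac{v'(a)}{v(a)}-\gamma=\frac{v_2+e_2-\gamma e_1}{v_1+e_1}=-\frac{F_n}{k^2}+O(\delta). \tag{16}$$

In particular $|\eta|\leq1$.

We also need a bound on $v$ that does not depend on $\gamma$ or $V_0$. The transfer matrix over any part of a gap has norm at most $k$. Over any part of a barrier of $W_+$ it has norm at most $2+g$. Hence $v$ and $v'$ are bounded by $2^{\rm poly}$ up to the start of the last barrier. Inside that barrier, $v$ is obtained from the first row of a matrix of the form (15), whose entries are at most 2. Every gap and barrier has length at most 2. Therefore

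$$\|v/v(a)\|_{L^2(-\Lambda,a)}\leq\Gamma, \tag{17}$$

where $1\leq\Gamma\leq2^{\rm poly}$ can be computed from $N$ and $W_+$ alone. We set $\gamma=\lceil\Gamma N^5/(c_0\epsilon)\rceil$. By Eqs. (5) and (15), $V_0\leq2^{\rm poly}$ then suffices.

*Level shifts.* Let $\kappa>0$ be the solution of

$$\kappa(1-a)+\arctan\frac{\kappa}{\gamma+\eta}=k. \tag{18}$$

It exists and is unique, since the left side increases continuously from zero to infinity. Moreover $\kappa\leq2k$. Using $a=1/\gamma$ and $(\gamma+\eta)^{-1}-\gamma^{-1}=-\eta/\gamma^2+O(\gamma^{-3})$, we obtain

$$\kappa=k+\frac{k\eta}{\gamma^2}+O\!\left(\frac{k^3}{\gamma^3}\right),\qquad \kappa^2=k^2+\frac{2k^2\eta}{\gamma^2}+O\!\left(\frac{k^4}{\gamma^3}\right). \tag{19}$$

The choice $a=1/\gamma$ has cancelled the shift of order $1/\gamma$. By Eq. (16), the leading shift that remains is $-2F_n/\gamma^2$.

Consider the function

$$\chi(x)=\begin{cases}\sqrt2\,\sin\kappa(1-x),&a\leq x\leq1,\\[2pt]\sqrt2\,\sin\big(\kappa(1-a)\big)\,v(x)/v(a),&-\Lambda\leq x\leq a.\end{cases} \tag{20}$$

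Eq. (18) implies $\tan\kappa(1-a)=-\kappa/(\gamma+\eta)$. Thus $\chi$ and $\chi'$ are continuous at $a$. Since $\chi$ also vanishes at both walls, it lies in the domain of $\mathcal H$.

The same relation gives $|\sin\kappa(1-a)|=O(k/\gamma)$. For odd $n$ we have $\phi_n=\sqrt2\sin k(1-x)$ on $(0,1)$, and the norm of $\phi_n$ on $(0,a)$ is $O(k\gamma^{-3/2})$. Further, $(\mathcal H-\kappa^2)\chi$ vanishes in the well and equals $(k^2-\kappa^2)\chi$ to the left of it. Eqs. (17) and (19) now give

$$\|\chi-\phi_n\|=O(\Gamma k/\gamma),\qquad\|(\mathcal H-\kappa^2)\chi\|=O(\Gamma k^4/\gamma^3). \tag{21}$$

*Time evolution.* Differentiating $e^{-i(\mathcal H-\kappa^2)t}\chi$ shows that $\|e^{-i\mathcal Ht}\chi-e^{-i\kappa^2t}\chi\|\leq t\,\|(\mathcal H-\kappa^2)\chi\|$. Therefore

$$\big\|e^{-i\mathcal Ht}\phi_n-e^{-i(k^2+2k^2\eta/\gamma^2)t}\phi_n\big\|=O\!\left(\frac{\Gamma k}{\gamma}+\frac{\Gamma k^4t}{\gamma^3}\right). \tag{22}$$

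Let $J$ be an integer within 1 of $\pi^2\gamma^2/4$, so that $T=2J/\pi=\pi\gamma^2/2+O(1)$. The kinetic phase $k^2T=2\pi n^2J$ is a multiple of $2\pi$. The remaining phase is

$$2k^2\eta T/\gamma^2=-\pi F_n+O(k^2\delta+\gamma^{-2}).$$

Hence

$$\|e^{-i\mathcal HT}\phi_n-(-1)^{F_n}\phi_n\|=O(k^2\delta+\Gamma k^4/\gamma)=O(c_0\epsilon/N). \tag{23}$$

For small $c_0$, the modes with $n\leq N$ contribute at most $\epsilon/2$ to Eq. (3).

It remains to bound the higher modes. Integration over a cell gives $|\langle\phi_n|j\rangle|\leq4\sqrt Q/(\pi n)$. There are fewer than $2Q$ cells, so $|\langle\phi_n|\psi\rangle|\leq2Q/n$. The part of $\psi$ with $n>N$ has norm at most $2Q/\sqrt N\leq\epsilon/4$, and so contributes at most $\epsilon/2$. Even modes are absent by symmetry.

This proves Eq. (3). Every word and parameter above is obtained in time poly, which completes the proof of the theorem. ∎

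## III. APPLICATIONS

We consider the following simulation task. The input is the list of barriers, their height, and the integers $Q$ and $J$. The particle starts from rest in the central cell $|0\rangle$. The output is a sample of the cell $j$ in which it is found at time $T$, with a failure symbol for positions outside the cells.

To find the output distribution, put $\xi=x-1/2$. The plane waves $e^{i\pi n\xi}$, with $n$ odd and of either sign, form an orthonormal basis on $(0,1)$. On symmetric functions, $\hat G$ multiplies them by $G_n=(-1)^{F_{|n|}}$. By Eq. (2), $G_n$ is even in $n$ and has period $4Q$. Discrete Fourier inversion gives

$$G_n=\sum_{j=-Q}^{Q-1}\alpha_j\,e^{-i\pi nj\Delta},\qquad \alpha_j=\frac1Q\sum_{m=0}^{Q-1}(-1)^{f(m)}\cos\frac{\pi(4m+1)j}{2Q}, \tag{24}$$

where we have paired $n=4m+1$ with $-n$. Multiplication by $e^{-i\pi nj\Delta}$ is a translation by $j$ cells, and $\alpha_{-Q}=0$. Hence

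$$\hat G|0\rangle=\sum_{|j|<Q}\alpha_j|j\rangle. \tag{25}$$

For $0\leq j<Q$, the amplitude $\alpha_{j-Q}$ is the sum in Eq. (24) with the cosine replaced by a sine. It follows that

$$\alpha_j^2+\alpha_{j-Q}^2=\bigg|\frac1Q\sum_{m=0}^{Q-1}(-1)^{f(m)}e^{2\pi imj/Q}\bigg|^2. \tag{26}$$

This is the usual reordering that relates cosine and Fourier transforms [17]. The total variation distance between measurements on two unit vectors is at most their distance in norm. So the measured value of $j\bmod Q$ follows the Fourier distribution (26), up to total variation error $\epsilon$.

A quantum computer performs this task efficiently. On a register of dimension $2Q$, let $\mathcal F$ have the entries $(2Q)^{-1/2}e^{-i\pi nj/2Q}$, with $-Q\leq j<Q$ and odd $|n|<2Q$. By Eq. (24), the amplitudes (25) are produced by

$$\mathcal F^{-1}\,\mathrm{diag}(G_n)\,\mathcal F\,|0\rangle. \tag{27}$$

For $Q=2^q$, the operator $\mathcal F$ is the quantum Fourier transform on $q+1$ qubits combined with single-qubit phases. For other $Q$ it can be approximated with polynomially many gates [18].

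The simulator does not need to be told $f$. It can multiply the transfer matrices of the given gaps and barriers to polynomially many digits, and so compute $\eta$. By Eq. (16), $F_n$ is the integer nearest to $-k^2\eta$. Reversible arithmetic then implements the diagonal operator.

Eq. (27) has the form of the free-particle step of Ref. [4]. Here it is applied only once for the whole duration $T$, and its error is measured against the continuum equation.

We now show that the task is classically hard in the following three cases.

- **(i) Factoring.** Suppose that, for some constant $\theta>0$, a classical polynomial-time algorithm performs the task for these potentials with total variation error at most $1-\theta$. Then integers can be factored in classical randomized polynomial time.
- **(ii) Commuting circuits.** Let $\mathsf H$ be the Hadamard gate and $\Phi$ a Boolean circuit of logarithmic depth on $w$ bits. One position sample yields a sample from $\mathsf H^{\otimes w}(-1)^\Phi\mathsf H^{\otimes w}|0\cdots0\rangle$, with any prescribed inverse-polynomial error.
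- **(iii) Return probability.** Computing the probability of the central cell to within $1/(8Q^2)$ is #P-hard.

For case (i), let $M$ be odd with at least two distinct prime factors. Choose $b$ at random coprime to $M$, and let $r$ be its order modulo $M$. With probability at least $1/2$, $r$ is even and $\gcd(b^{r/2}-1,M)$ is a proper factor [2].

Any known positive multiple of $r$ suffices to find this factor. We raise $b$ to the odd part of that multiple and square repeatedly. The last value different from 1 is $b^{r/2}$.

Put $\epsilon=\theta/4$ and $B=\lceil4(1+\log_2M)/\theta\rceil$. Let $Q$ be the least power of two above $2BM^2$. For a uniformly random bit string $s$, define

$$f(m)=s\cdot(b^m\bmod M)\pmod 2, \tag{28}$$

where the dot is the inner product of binary digits. Hashing the output in period finding is due to May and Schlieper [19].

The numbers $b^{2^i}\bmod M$ can be computed in advance, as in Ref. [20]. Then $b^m\bmod M$ is an iterated product followed by a division, so $f$ has depth $O(\log\log M)$ [15]. The theorem thus constructs the potential in time polynomial in $\log M$.

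The average of $(-1)^{f(m)+f(m')}$ over $s$ is 1 if $m\equiv m'\pmod r$, and 0 otherwise. The average of the distribution (26) is therefore

$$\frac1r\sum_{l=0}^{r-1}\bigg|\frac1Q\sum_{m=0}^{Q-1}e^{2\pi im(j/Q-l/r)}\bigg|^2. \tag{29}$$

This is a uniform mixture over $l$. Each squared modulus is a probability distribution in $j$, and is at most $1/(2Q\rho)^2$, where $\rho$ is the distance from $j/Q$ to $l/r$ modulo one. The probability that $\rho>B/Q$ is consequently at most

$$\frac12\sum_{i\geq0}\frac1{(B+i)^2}\leq\frac1B.$$

Otherwise $\rho<1/(2M^2)$, and continued fractions recover $r'=r/\gcd(l,r)$.

We supply the missing small factors by multiplication, as in Ref. [21]. The number $B!\,r'$ is a multiple of $r$ unless some prime power larger than $B$ divides both $l$ and $r$. For each of the at most $\log_2M$ primes dividing $r$, this has probability below $1/B$.

Thus a sample from Eq. (29) gives a multiple of $r$ with probability at least $1-(1+\log_2M)/B\geq1-\theta/4$. The true position measurement succeeds with probability at least $1-\theta/2$. The assumed classical sampler therefore succeeds with probability at least $\theta/2$. Repetition factors $M$, which proves (i).

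For case (ii), take distinct odd primes $Q_1,\dots,Q_w$ of polynomial size, each at least $w/\epsilon$, and let $Q$ be their product. Define $f(m)=\Phi(x_1,\dots,x_w)$, where $x_i$ is the parity of $m\bmod Q_i$. This function again has logarithmic depth.

Eq. (26) describes a Fourier measurement of the state $Q^{-1/2}\sum_m(-1)^{f(m)}|m\rangle$. By the Chinese remainder theorem, this is a state of $w$ registers of dimensions $Q_i$. Let $y_i=0$ if $Q_i$ divides the outcome $j$, and $y_i=1$ otherwise. The event $y_i=0$ is the projection of register $i$ onto its uniform superposition.

In each register, the uniform superpositions over the even and over the odd residues span a qubit. The state lies in the product of these qubits, and $(-1)^f$ acts on them as $(-1)^\Phi$. The full uniform superposition of register $i$ has the components $\sqrt{1/2\pm1/(2Q_i)}$ in its qubit. It is therefore $\mathsf H|0\rangle$ rotated by an angle $O(1/Q_i)$.

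Both the preparation and the measurement thus differ from those of the circuit in (ii) by $O(\sum_i1/Q_i)=O(\epsilon)$. This proves (ii).

Polynomials of degree three over $\mathbb F_2$ are admissible choices of $\Phi$. Bremner, Montanaro, and Shepherd [22] showed that classical sampling of these circuits to total variation error $1/384$ would collapse the polynomial hierarchy, assuming their average-case hardness conjecture for such polynomials. Under the same conjecture, this consequence holds for our task at any smaller constant error.

For case (iii), let $\Phi$ be a formula in conjunctive normal form on $q-1$ variables, with $Z$ satisfying assignments. Its depth can be made logarithmic in its size. Take $Q=2^q$, and let $f$ be the AND of $\Phi$ with the remaining bit. Eq. (24) gives

$$\alpha_0=1-2Z/Q\geq0 .$$

The values of $\alpha_0^2$ for different $Z$ are at least $1/Q^2$ apart. With $\epsilon=1/(8Q^2)$, the stated estimate is within $1/(4Q^2)$ of $\alpha_0^2$. It therefore determines $Z$, which proves (iii).

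The form of the readout matters. Each $\alpha_j$ is an average of efficiently computable numbers in $[-1,1]$. For our potentials, classical random sampling can therefore estimate any single probability to inverse-polynomial additive accuracy. The advantage lies in drawing individual positions. An ensemble readout with one spectral line per grid point, as in Ref. [4], would have to be replaced by a single-shot measurement of the register.

## IV. CONCLUSIONS

We have shown that wells and barriers in one dimension already contain a classically hard simulation problem. Polynomially many barriers of one height shift exponentially many levels of a square well according to a prescribed circuit of logarithmic depth. At a revival time, the position of a particle released from rest samples the Fourier spectrum of that circuit. A quantum simulator reproduces this distribution in polynomial time, whereas an efficient classical simulator would factor integers. A superpolynomial advantage in simulating Schrödinger dynamics thus needs neither several particles, nor several dimensions, nor a time-dependent Hamiltonian.

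The separation is conditional on the hardness of factoring, or on the conjectures used in case (ii). It concerns specially designed potentials. Their height, their precision, and the evolution time are exponential in the input length, so they are instances to be simulated on qubits and do not provide an efficient physical factoring device. Future work could reduce the number of barriers, and determine whether random barrier potentials are also hard to simulate.
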